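\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\Si}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\ii}{{\mathsf i}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\title{Modular Terwilliger algebras and generalized Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Terwilliger algebra of a Hamming scheme, over any commutative ring, with a generalized Schur algebra. We give a cellular basis, describe the simple modules and decomposition numbers, and decide when the algebra is quasi-hereditary or semisimple. For Johnson schemes we decide semisimplicity in every characteristic. In both families semisimplicity can be tested on the subconstituents. Hanaki asked whether this is so for all symmetric association schemes. We show that it fails for a strongly regular graph on $121$ vertices in characteristic $31$.
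\end{abstract}

\maketitle

\section{Introduction}

Our aim is to describe the modular Terwilliger algebras of Hamming and Johnson schemes, and to answer a question of Hanaki about the semisimplicity of such algebras.

To state the results, let $\kk$ be a commutative ring, and take an association scheme on a finite set $X$ with a base point. Let $A_h$ be its adjacency matrices, and let $E_i^*$ be the projections onto the subconstituents. The \emph{Terwilliger algebra} is the subalgebra
$$T=T_\kk:=\langle A_h,E_i^*\rangle\subseteq M_X(\kk).$$
It was introduced over $\mathbb C$ in \cite{T1}, and there it is always semisimple. Hanaki \cite{H} began its study over a field $\F$ of characteristic $p$, and asked when $T_\F$ is semisimple. A necessary condition is that all the \emph{local algebras} $E_i^*T_\F E_i^*$ be semisimple. He found non-symmetric schemes for which this condition is not sufficient, and left the symmetric case open \cite[\S3]{H}.

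Our first main result is that the Terwilliger algebra of the Hamming scheme $H(d,q)$ is a generalized Schur algebra $(B^{\otimes d})^{\Si_d}$ for every $\kk$, and has a cellular basis of codeterminants. The second describes its representations over a field. The third decides semisimplicity for the Johnson schemes $J(n,k)$. The fourth answers Hanaki's question on symmetric schemes in the negative.

Over $\mathbb C$, the Hamming schemes were treated in \cite{Go,LMP,GST}, where the description by symmetric tensors can be found. The Johnson schemes were treated in \cite{LM,LMW,TFIL}. In positive characteristic, Hanaki computed the dimension for $J(n,2)$ and found that it depends on $p$. Structure theorems are known for quasi-thin schemes \cite{J1}, whose Terwilliger algebras are cellular and quasi-hereditary by Chen and Xi \cite{CX}. They are also known for direct products of one-class schemes \cite{J2,HJ}. Hamming schemes are fusions of such products, and it is this passage to $\Si_d$-invariants that brings in Schur algebras.

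Generalized Schur algebras are studied in \cite{EK}. Codeterminants are due to Green \cite{Gr}. Kleshchev and Muth \cite{KM} extended them to generalized Schur algebras of quasi-hereditary algebras. Once $T$ is identified with $(B^{\otimes d})^{\Si_d}$, our basis is an idempotent truncation of theirs. We include a direct proof for this case.

The paper is arranged as follows. Sections~\ref{SCell} and~\ref{SSchur} collect what we need about cellular algebras and Schur algebras. In Section~\ref{SHam} we prove the first main theorem, which combines Theorems~\ref{TGen} and~\ref{TCell}.

\begin{MainTheorem}\label{M1}
For every commutative ring $\kk$, the Terwilliger algebra of $H(d,q)$ equals $(B^{\otimes d})^{\Si_d}$, where $B$ is the Terwilliger algebra of $H(1,q)$. It is free over $\kk$ and cellular.
\end{MainTheorem}

Section~\ref{SDec} contains the simple modules, decomposition numbers and radicals. From them we deduce the second main theorem, which is Corollary~\ref{CHam}.

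\begin{MainTheorem}\label{M2}
The algebra $T_\F$ of $H(d,q)$ is quasi-hereditary if and only if $p\nmid q-1$ or $d=1$. It is semisimple if and only if either $p>d$ and $p\nmid q-1$, or $(d,q,p)=(3,2,2)$.
\end{MainTheorem}

The third main theorem is proved in Section~\ref{SJohn} as Theorem~\ref{TJohn}.

\begin{MainTheorem}\label{M3}
Let $1\le k\le n/2$. The algebra $T_\F$ of $J(n,k)$ is semisimple if and only if either $p>k$ and $p$ divides no positive integer in $[n-3k+2,n-k]$, or $(n,k,p)=(6,3,2)$.
\end{MainTheorem}

In the same section we compute $\dim T_\F$ for $J(n,k)$ whenever $p>k$. We do not determine this dimension for $p\le k$, and we give no semisimplicity criterion for arbitrary schemes.

For Hamming and Johnson schemes, $T_\F$ is semisimple as soon as its local algebras are. The last main theorem, which is Theorem~\ref{TEx}, shows that this is not a general fact.

\begin{MainTheorem}\label{M4}
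There is a strongly regular graph with parameters $(121,40,15,12)$ whose local algebras in characteristic $31$ are all semisimple, but whose Terwilliger algebra is neither semisimple nor cellular.
\end{MainTheorem}

\section{Cellular algebras and Terwilliger algebras}\label{SCell}

In what follows, $\kk$ is a commutative ring and $\F$ is a field of characteristic $p$. In characteristic zero we read $p=\infty$. In all cases, $p\mid N$ means that $N=0$ in $\F$. We write $[a,b]$ for the set of integers $c$ with $a\le c\le b$, and $y^\tr$ for the transpose of a matrix $y$.

\subsection{Cellular algebras}
Let $\A$ be a $\kk$-algebra with an anti-involution $\tau$. Let $\La$ be a finite poset, and let $M(\la)$ be a non-empty finite set for each $\la\in\La$. A basis $\{C^\la_{i,j}\mid\la\in\La,\ i,j\in M(\la)\}$ of $\A$ is \emph{cellular} \cite{GL} if $\tau(C^\la_{i,j})=C^\la_{j,i}$ and, for all $y\in\A$,
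$$yC^\la_{i,j}\equiv\sum_{i'\in M(\la)} r_y(i',i)\,C^\la_{i',j}$$
modulo the span of the $C^\mu_{i',j'}$ with $\mu<\la$. The coefficients are required to be independent of $j$. They define the \emph{cell module} $\De(\la)$.

Let $\kk=\F$. We use the following facts from \cite[\S3]{GL}. There is a subset $\La_0\subseteq\La$ such that the simple modules are the heads $L(\la)$ of the $\De(\la)$ with $\la\in\La_0$. These are absolutely simple and pairwise non-isomorphic. The numbers $d_{\mu,\la}:=[\De(\mu):L(\la)]$ satisfy $d_{\la,\la}=1$, and the Cartan invariants are $c_{\la,\nu}=\sum_\mu d_{\mu,\la}d_{\mu,\nu}$. By \cite{KX},
\begin{equation}\label{EKX}
\A\text{ is quasi-hereditary}\iff\operatorname{gl.dim}\A<\infty\iff\La_0=\La.
\end{equation}

\begin{Lemma}\label{LLocal}
Let $\A$ be a cellular $\F$-algebra, and let $1=\sum_if_i$ be a sum of orthogonal idempotents. If every $f_i\A f_i$ is semisimple, then so is $\A$.
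\end{Lemma}
\begin{proof}
Given $\la\in\La_0$, choose $i$ and a primitive idempotent $e\in f_i\A f_i$ with $eL(\la)\ne0$. The algebra $e\A e$ is local and semisimple, so $c_{\la,\la}=\dim e\A e=1$. Hence $L(\la)$ occurs once in $\De(\la)$ and in no other cell module. It follows that $\La_0=\La$ and $\De(\la)=L(\la)$ for all $\la$. Thus $\dim\A=\sum_\la(\dim L(\la))^2$.
\end{proof}

\subsection{Terwilliger algebras}
Let $R_0,\dots,R_N\subseteq X\times X$ be the relations of an association scheme, and fix $x_0\in X$. Then $A_h$ is the $0,1$-matrix of $R_h$. The $i$th subconstituent is $X_i:=\{x\mid(x_0,x)\in R_i\}$, and $E_i^*$ is the diagonal $0,1$-matrix of $X_i$. All our schemes are symmetric and vertex-transitive. So $T_\kk$ is closed under transposition, and up to isomorphism it does not depend on $x_0$.

Note that $T_\kk$ is the $\kk$-span of the image of $T_\Z$ in $M_X(\kk)$. It can be a proper quotient of $\kk\otimes T_\Z$, see \cite{H}. We use repeatedly that a finite-dimensional algebra with a faithful semisimple module is semisimple.

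\section{Generalized Schur algebras}\label{SSchur}

\subsection{The algebras $S^B(d)$}
Let $B$ be a $\kk$-algebra with a finite basis $b_1,\dots,b_N$. We set
$$S^B(d):=(B^{\otimes d})^{\Si_d}.$$
This is the algebra $S^B(1,d)$ of \cite{EK,KM}. The orbit sums $\xi_\alpha$ of tensor products of basis elements form a basis of $S^B(d)$. They are the coefficients in
\begin{equation}\label{EXi}
(t_1b_1+\dots+t_Nb_N)^{\otimes d}=\sum_{|\alpha|=d}t^\alpha\xi_\alpha .
\end{equation}
For $y\in S^B(m)$ and $y'\in S^B(a)$, let $y*y'\in S^B(m+a)$ be the sum of the translates of $y\otimes y'$ over the cosets of $\Si_m\times\Si_a$ in $\Si_{m+a}$.

\subsection{The classical Schur algebra $S(2,m)$}\label{SSClass}
Index the rows and columns of $M_2(\kk)$ by $\{0,1\}$. Then $S(2,m):=S^{M_2(\kk)}(m)$ consists of the $\Si_m$-invariant matrices whose rows and columns are labeled by the subsets of $[1,m]$. Let $1_i$ be the projection onto the $i$-subsets.

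Let $\Om^h_{j,i}$ be the $0,1$-matrix of the pairs $(y,z)$ with $|y|=j$, $|z|=i$ and $|y\triangle z|=h$. The non-zero $\Om^h_{j,i}$ form a basis of $1_jS(2,m)1_i$, which has rank
$$\mu_m(i,j):=\min(i,j,m-i,m-j)+1.$$

For $0\le r\le m/2$ and $i,j\in[r,m-r]$, define the \emph{codeterminant} $C^r_{i,j}\in1_iS(2,m)1_j$ by
$$C^r_{i,j}(y,z):=\binom{|y\cap z|}{r}\qquad(|y|=i,\ |z|=j).$$
Thus $C^r_{r,r}=1_r$, and $C^r_{i,j}=C^r_{i,r}C^r_{r,j}$ is a product of two inclusion matrices.

\begin{Proposition}[{\cite{Gr}, see also \cite[Ch.~4]{M}}]\label{PGreen}
The $C^r_{i,j}$ form a cellular basis of $S(2,m)$ with respect to transposition and the usual order on $r$. The cell module $\De_m(r)$ is the Weyl module of highest weight $(m-r,r)$.
\end{Proposition}

The space $1_i\De_m(r)$ has rank one for $i\in[r,m-r]$, and is zero otherwise. The contravariant form on it takes the value $\binom{m-2r}{i-r}$. So over $\F$ each $\De_m(r)$ has a simple head $L_m(r)$, and for $i\in[r,m-r]$ we have
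\begin{equation}\label{EWt}
1_iL_m(r)\ne0\iff p\nmid\binom{m-2r}{i-r}.
\end{equation}
This determines the classical decomposition numbers $[\De_m(r):L_m(r')]$. By Lucas' theorem, $\dim L_m(r)=\pi(m-2r)$. Here $\pi(\delta):=\prod_l(\delta_l+1)$, where the $\delta_l$ are the base $p$ digits of $\delta$, and $\pi(\delta):=\delta+1$ if $p=\infty$.

The second part of the next lemma is a case of \cite{DN}.

\begin{Lemma}\label{LSS}
Let $\kk=\F$.
\begin{enumerate}
\item[(i)] The algebra $1_iS(2,m)1_i$ is semisimple if and only if $p\nmid\binom{m-2r}{i-r}$ for all $r\in[0,\min(i,m-i)]$.
\item[(ii)] The algebra $S(2,m)$ is semisimple if and only if $p>m$ or $(p,m)=(2,3)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The algebra has dimension $\min(i,m-i)+1$. Its simple modules are the non-zero spaces $1_iL_m(r)$, which are one-dimensional. Now apply (\ref{EWt}).

(ii) We need $p\nmid\binom{\delta}{t}$ for all $\delta=m-2r\ge0$ and $t\in[0,\delta]$. This holds in the listed cases. If $m\ge p$, then $p$ or $p+1$ is among the $\delta$. We have $p\mid\binom p1$, and $p\mid\binom{p+1}2$ for odd $p$. This leaves $p=2$ with $m$ odd, and then $2\mid\binom52$ excludes $m\ge5$.
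\end{proof}

\section{Cellular structure for Hamming schemes}\label{SHam}

Fix $d\ge1$ and $q\ge2$. The scheme $H(d,q)$ has vertex set $X=[0,q-1]^d$, and $R_h$ consists of the pairs at Hamming distance $h$. We take $x_0=0$, so that $X_i$ consists of the words with $i$ non-zero letters. We identify $M_X(\kk)$ with $M_q(\kk)^{\otimes d}$.

\subsection{The algebra $B$}
In $M_q(\kk)$, let $e_0$ be the projection onto the letter $0$, let $e_1:=1-e_0$, and let $J$ be the all-ones matrix. Set
$$u:=e_1Je_0,\qquad v:=e_0Je_1,\qquad w:=e_1(J-1)e_1.$$
Then
\begin{equation}\label{EUV}
uv=e_1+w,\qquad vu=(q-1)e_0.
\end{equation}
The span $B$ of $e_0,u,v,e_1,w$ is an algebra. These five matrices form a basis of $B$, except that $w=0$ is omitted when $q=2$. The corresponding $\xi_\alpha\in S^B(d)$ are non-zero $0,1$-matrices with disjoint supports. So we may regard $S^B(d)$ as a subalgebra of $M_X(\kk)$.

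For scalars $\sigma$ and $\tau$ we have
\begin{equation}\label{EGen1}
\begin{aligned}
(1+\tau(u+v+w))^{\otimes d}&=\sum_h\tau^hA_h,\\
(\sigma e_0+\tau e_1)^{\otimes d}&=\sum_i\sigma^{d-i}\tau^iE_i^*.
\end{aligned}
\end{equation}
If two words differ in $h$ places and their weights differ by $h$, then the lighter word has the letter $0$ in each of those places. Hence
\begin{equation}\label{EGen2}
\begin{aligned}
(1+\tau u)^{\otimes d}&=\sum_{i,h}\tau^hE^*_{i+h}A_hE_i^*,\\
(1+\tau v)^{\otimes d}&=\sum_{i,h}\tau^hE^*_{i}A_hE_{i+h}^*.
\end{aligned}
\end{equation}

\subsection{Generation}

\begin{Theorem}\label{TGen}
We have $T_\kk=S^B(d)$. In particular, $T_\kk$ is free of rank $\binom{d+4}4$ if $q\ge3$, and of rank $\binom{d+3}3$ if $q=2$.
\end{Theorem}
\begin{proof}
By (\ref{EGen1}), $T_\kk\subseteq S^B(d)$. It suffices to show that every $\xi_\alpha$ lies in $T_\Z$, so let $\kk=\Z$.

Let $\mathcal R:=\Z[[t_1,\dots,t_5]]$ and $\mathfrak n:=(t_1,\dots,t_5)$. Call $g\in B\otimes\mathcal R$ \emph{good} if $g^{\otimes d}\in T_\Z\otimes\mathcal R$. Products of good elements are good. For all $\sigma,\tau\in\mathcal R$, the four elements whose tensor powers appear in (\ref{EGen1}) and (\ref{EGen2}) are good.

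Let $\sigma\in\mathfrak n$ and $\tau:=\sigma/(1-\sigma)$. By (\ref{EUV}),
$$(1-\tau u)\,(1+\tau(u+v+w))\,(1-\tau v)=e_0+(1-\tau^2)e_1+(\tau-\tau^2)w.$$
Multiplying by $e_0+(1-\tau^2)^{-1}e_1$, we find that $1+\frac{\tau}{1+\tau}w=1+\sigma w$ is good.

Now let $g:=(1+t_1)e_0+t_2u+t_3v+(1+t_4)e_1+t_5w$. Put
$$\alpha:=\frac{t_2}{1+t_1},\qquad\beta:=\frac{t_3}{1+t_1},\qquad\gamma:=\frac{t_2t_3}{1+t_1},\qquad\kappa:=1+t_4-\gamma.$$
Then $\kappa$ is a unit, and
$$g=(1+\alpha u)\,\big((1+t_1)e_0+\kappa e_1\big)\,\big(1+\kappa^{-1}(t_5-\gamma)w\big)\,(1+\beta v).$$
So $g$ is good. In other words, $g^{\otimes d}$ is a polynomial in $t_1,\dots,t_5$ with coefficients in $T_\Z$. Replace $t_1$ by $t_1-1$ and $t_4$ by $t_4-1$, and compare with (\ref{EXi}).
\end{proof}

\begin{Remark}
The theorem shows that $T_\Z=T_\Q\cap M_X(\Z)$ for Hamming schemes. Terwilliger asked about this equality in \cite[Conjecture 10]{T3}, and Hanaki \cite[\S4]{H} showed that it can fail for $J(n,2)$.
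\end{Remark}

\subsection{Codeterminants}
If $q=2$ then $B=M_2(\kk)$ and $T_\kk=S(2,d)$. Suppose for the moment that $q\ge3$.

The ideal $I:=Be_0B$ has basis $e_0,u,v,uv$, and $B=I\oplus\kk e_1$. Let $\eps:B\to B/I=\kk$ be the quotient map. Let $\rho:B\to M_2(\kk)$ be the representation on $Be_0$ in the basis $e_0,u$. In terms of the matrix units $E_{ab}$, we have
\begin{equation}\label{ERho}
\begin{array}{c|ccccc}
&e_0&u&v&e_1&w\\ \hline
\rho&E_{00}&E_{10}&(q-1)E_{01}&E_{11}&(q-2)E_{11}\\
\eps&0&0&0&1&-1
\end{array}
\end{equation}
Define a linear isomorphism $\iota:M_2(\kk)\to I$ by $\iota(E_{ab}):=e_aJe_b$. It commutes with transposition, and
\begin{equation}\label{EAct}
g\,\iota(y)=\iota(\rho(g)y),\qquad ge_1\in\eps(g)e_1+I\qquad(g\in B,\ y\in M_2(\kk)).
\end{equation}

For $a\in[0,d]$, we define an algebra homomorphism $\rho_a$ and a linear map $\iota_a$ by
\begin{align*}
\rho_a&:S^B(d)\to S(2,d-a),&y&\mapsto(\rho^{\otimes(d-a)}\otimes\eps^{\otimes a})(y),\\
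\iota_a&:S(2,d-a)\to S^B(d),&y&\mapsto\iota^{\otimes(d-a)}(y)*e_1^{\otimes a}.
\end{align*}
For $q=2$ we allow only $a=0$, and we take $\rho_0$ and $\iota_0$ to be the identity.

Now let $q\ge2$, and set
$$\La:=\{(a,r)\in\Z_{\ge0}^2\mid a+2r\le d,\text{ and }a=0\text{ if }q=2\},$$
ordered lexicographically. For $(a,r)\in\La$ and $i,j\in[a+r,d-r]$, put
$$C^{a,r}_{i,j}:=\iota_a(C^r_{i-a,j-a})\in E_i^*T_\kk E_j^*.$$
The entries of this matrix are explicit. Let $x\in X_i$ and $y\in X_j$. Let $s$ be the number of places where both words are non-zero, and let $e$ be the number of places where they are non-zero and equal. Then $C^{a,r}_{i,j}(x,y)=\binom ea\binom{s-a}r$.

\begin{Theorem}\label{TCell}
The $C^{a,r}_{i,j}$ form a cellular basis of $T_\kk$ with respect to transposition. The cell module $\De(a,r)$ is the pullback of $\De_{d-a}(r)$ along $\rho_a$.
\end{Theorem}
\begin{proof}
For $q=2$ this is Proposition~\ref{PGreen}, so let $q\ge3$. The decomposition $B=I\oplus\kk e_1$ gives $B^{\otimes d}=\bigoplus_aV_a$, where $V_a$ is spanned by the tensors with $a$ factors equal to $e_1$ and the other factors in $I$. The $\Si_d$-module $V_a$ is induced from the $\Si_{d-a}\times\Si_a$-module $I^{\otimes(d-a)}\otimes e_1^{\otimes a}$. Hence $\iota_a$ maps $S(2,d-a)$ isomorphically onto $V_a^{\Si_d}$. So the $C^{a,r}_{i,j}$ form a basis of $S^B(d)=T_\kk$. Transposition interchanges $i$ and $j$.

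Let $z\in S^B(d)$ and $y\in S(2,d-a)$. By (\ref{EAct}),
$$z\,\big(\iota^{\otimes(d-a)}(y)\otimes e_1^{\otimes a}\big)\equiv\iota^{\otimes(d-a)}(\rho_a(z)y)\otimes e_1^{\otimes a}$$
modulo $\bigoplus_{a'<a}V_{a'}$. As $z$ is $\Si_d$-invariant, we can sum over cosets to get $z\,\iota_a(y)\equiv\iota_a(\rho_a(z)y)$. The difference of the two sides is invariant, so it lies in $\bigoplus_{a'<a}\operatorname{Im}\iota_{a'}$. Both claims now follow from Proposition~\ref{PGreen}.
\end{proof}

\section{Decomposition numbers}\label{SDec}

We keep the notation of Section~\ref{SHam}, and work over the field $\F$.

\begin{Theorem}\label{TDec}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $p\nmid q-1$. Then $T_\F\cong\prod_{m=0}^dS(2,m)$ if $q\ge3$, and $T_\F=S(2,d)$ if $q=2$. The simple modules are the pullbacks $L(a,r)$ of $L_{d-a}(r)$ for $(a,r)\in\La$. We have
\begin{gather*}
[\De(a,r):L(a',r')]=\delta_{a,a'}\,[\De_{d-a}(r):L_{d-a}(r')],\\
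\dim\operatorname{rad}T_\F=\sum_{(a,r)\in\La}\big((d-a-2r+1)^2-\pi(d-a-2r)^2\big).
\end{gather*}
\item[(ii)] Suppose that $p\mid q-1$. Then $T_\F$ is basic and indecomposable. It has $d+1$ simple modules $L_0,\dots,L_d$, where $L_j=E_j^*L_j$ is one-dimensional. We have $\dim\operatorname{rad}T_\F=\binom{d+4}4-d-1$ and
$$[\De(a,r):L_j]=\begin{cases}1&\text{if }a+r\le j\le d-r,\\0&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Let $q\ge3$. By (\ref{ERho}), the map $(\rho,\eps):B\to M_2(\F)\times\F$ is an isomorphism. A symmetric tensor over a product of two algebras is determined by its components with $d-a$ factors in the first algebra followed by $a$ factors in the second. These components can be prescribed arbitrarily among the $\Si_{d-a}\times\Si_a$-invariants. So the $\rho_a$ give an isomorphism $T_\F\to\prod_aS(2,d-a)$. For all $q$, the remaining claims follow from Theorem~\ref{TCell} and \S\ref{SSClass}.

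(ii) Here $q\ge3$ and $vu=0$. So $u,v,uv$ span an ideal $N$ of $B$ with $N^3=0$ and $B/N=\F e_0\times\F e_1$. The kernel of $B^{\otimes d}\to(B/N)^{\otimes d}$ is nilpotent. The image of $T_\F$ is $S^{B/N}(d)\cong\F^{d+1}$, whose primitive idempotents are the images of the $E_j^*$. This gives the simple modules and the radical.

It also shows that $[V:L_j]=\dim E_j^*V$ for every finite-dimensional module $V$. Since $E_j^*C^{a,r}_{i,i'}=\delta_{i,j}C^{a,r}_{i,i'}$, the decomposition numbers are as stated. Every $L_j$ occurs in $\De(0,0)$, so all Cartan invariants are positive and there is only one block.
\end{proof}

\begin{Corollary}\label{CHam}
\leavevmode
\begin{enumerate}
\item[(i)] $T_\F$ is quasi-hereditary if and only if $p\nmid q-1$ or $d=1$. Otherwise it has infinite global dimension.
\item[(ii)] $T_\F$ is semisimple if and only if either $p>d$ and $p\nmid q-1$, or $(d,q,p)=(3,2,2)$.
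\item[(iii)] $T_\F$ is semisimple if and only if all its local algebras are.
\end{enumerate}
\end{Corollary}
\begin{proof}
If $p\nmid q-1$, there are $|\La|$ simple modules. If $p\mid q-1$, there are $d+1$, and $|\La|=d+1$ only for $d=1$. So (i) follows from (\ref{EKX}). Part (ii) follows from Theorem~\ref{TDec} and Lemma~\ref{LSS}(ii); note that $S(2,2)$ is a factor when $d=3$, $q\ge3$ and $p\nmid q-1$. Part (iii) follows from Theorem~\ref{TCell} and Lemma~\ref{LLocal}.
\end{proof}

\section{Johnson schemes}\label{SJohn}

\subsection{Set-up}
Let $1\le k\le n/2$ and $b:=n-k$. The vertices of $J(n,k)$ are the $k$-subsets of $[1,n]$, and $(y,z)\in R_h$ means $|y\triangle z|=2h$. We work over $\F$ and write $T=T_\F$.

The map $y\mapsto(x_0\setminus y,\,y\setminus x_0)$ identifies $X_i$ with the set of pairs consisting of an $i$-subset of a $k$-set and an $i$-subset of a $b$-set. Put
$$f:=\sum_{i=0}^k1_i\otimes1_i,\qquad Z:=f\big(S(2,k)\otimes S(2,b)\big)f\subseteq M_X(\F).$$
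Then $E_i^*=1_i\otimes1_i$. Writing $\Om_{j,i}(t):=\sum_ht^h\Om^h_{j,i}$, we have
\begin{equation}\label{EJ}
\sum_ht^{2h}E_j^*A_hE_i^*=\Om_{j,i}(t)\otimes\Om_{j,i}(t).
\end{equation}
In particular, $T\subseteq Z$.

\begin{Lemma}\label{LQuot}
For $i\in[0,k]$, both $1_iS(2,k)1_i$ and $1_iS(2,b)1_i$ are quotients of $E_i^*TE_i^*$.
\end{Lemma}
\begin{proof}
Each matrix in $1_iS(2,k)1_i$ has a constant row sum on the $i$-subsets. This defines an algebra homomorphism $\chi$ to $\F$. The homomorphism $\chi\otimes\mathrm{id}$ sends the right hand side of (\ref{EJ}), for $j=i$, to $\chi(\Om_{i,i}(t))\,\Om_{i,i}(t)$. The scalar factor has constant term $1$, so it is invertible in $\F[[t]]$. Hence the image of $E_i^*TE_i^*$ contains every $\Om^h_{i,i}\in1_iS(2,b)1_i$. The argument for the other factor is the same.
\end{proof}

\subsection{Semisimplicity}
For $m\in\{k,b\}$, consider the condition
\begin{equation*}
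p\nmid\binom{m-2r}{i-r}\quad\text{whenever}\quad0\le r\le i\le\min(k,m-r).\tag{$P_m$}
\end{equation*}

\begin{Theorem}\label{TJohn}
The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is semisimple;
\item[(ii)] all the local algebras $E_i^*TE_i^*$ are semisimple;
\item[(iii)] $(P_k)$ and $(P_b)$ hold;
\item[(iv)] either $p>k$ and $p$ divides no positive integer in $[n-3k+2,n-k]$, or $(n,k,p)=(6,3,2)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
It is clear that (i) implies (ii). By Lemmas~\ref{LQuot} and~\ref{LSS}(i), (ii) implies (iii).

Assume (iii). Let $m\in\{k,b\}$ and $g:=\sum_{i\le k}1_i\in S(2,m)$. By (\ref{EWt}), $gL_m(r)$ and $g\De_m(r)$ have the same dimension for all $r$. By Proposition~\ref{PGreen}, $\dim gS(2,m)g=\sum_r(\dim g\De_m(r))^2$. So $gS(2,m)g$ is split semisimple. Hence $Z$ is semisimple, and its simple modules are the non-zero spaces
$$N=\bigoplus_{i=0}^k1_iL_k(r)\otimes1_iL_b(s).$$

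We claim that each $N$ is simple over $T$. Every $E_i^*N$ has dimension at most one. Suppose that $E_i^*N$ and $E_j^*N$ are non-zero. As $L_k(r)$ is simple, $1_jS(2,k)1_i$ maps the line $1_iL_k(r)$ onto the line $1_jL_k(r)$. So $\Om_{j,i}(t)$ acts between these lines by a non-zero polynomial in $t$. The same holds for $L_b(s)$. The product of the two polynomials is non-zero, so by (\ref{EJ}) some $E_j^*A_hE_i^*$ maps $E_i^*N$ onto $E_j^*N$. This proves the claim. Thus $Z$ is a faithful semisimple $T$-module, and (i) holds.

It remains to compare (iii) and (iv). Condition $(P_k)$ says that $S(2,k)$ is semisimple. By Lemma~\ref{LSS}(ii), this means that $p>k$ or $(p,k)=(2,3)$.

Let $p>k$. The denominators $(i-r)!$ in $(P_b)$ are then units. So $(P_b)$ fails if and only if $p$ divides a positive integer $b-2r-c$ with $r\ge0$ and $0\le c<k-r$. The numbers $2r+c$ which occur here are exactly $0,1,\dots,2k-2$. This gives the first case of (iv).

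Let $(p,k)=(2,3)$. Then $(P_b)$ holds for $b=3$. For $b\ge4$, it requires both $\binom b2$ and $\binom{b-2}2$ to be odd. This is impossible, since their difference $2b-3$ is odd.
\end{proof}

\subsection{Dimensions}
In this subsection we assume that $p>k$. In $S(2,m)$, let $U:=\sum_i\Om^1_{i+1,i}$ and $D:=U^\tr$. Then $(DU-UD)1_i=(m-2i)1_i$. Put
$$\gamma_m(i):=i(i-m-1),\qquad c:=\sum_i(UD+\gamma_m(i))1_i.$$
As $\gamma_m(i+1)-\gamma_m(i)=2i-m$, we have
\begin{equation}\label{ECas}
UD1_i=(c-\gamma_m(i))1_i,\qquad DU1_i=(c-\gamma_m(i+1))1_i.
\end{equation}
It follows that $c$ commutes with $U$ and $D$. We also have
\begin{equation}\label{EUD}
U^{j-r}D^{i-r}1_i=(j-r)!\,(i-r)!\,C^r_{j,i}.
\end{equation}
So $U$, $D$ and the $1_i$ generate $S(2,m)$ over $\Q$. Hence $c$ is central over $\Z$, and therefore over $\F$.

\begin{Lemma}\label{LCyc}
Let $m\in\{k,b\}$ and $0\le i\le j\le k$. Then $1_jS(2,m)1_i$ is a cyclic $\F[c]$-module with generator $U^{j-i}1_i$. Its annihilator is generated by
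$$\prod_{r=0}^{\mu_m(i,j)-1}(c-\gamma_m(r)).$$
\end{Lemma}
\begin{proof}
By (\ref{ECas}) and induction on $t$, we have $U^tD^t1_i\in\F[c]1_i$. The factorials in (\ref{EUD}) are units, so each $C^r_{j,i}$ lies in $\F[c]U^{j-i}1_i$. Thus the module is cyclic.

Next, $c1_r=\gamma_m(r)1_r+C^{r-1}_{r,r}$, where the last term is absent for $r=0$. Since $C^r_{j,i}=C^r_{j,r}1_rC^r_{r,i}$, the element $c$ acts triangularly on the basis $\{C^r_{j,i}\mid0\le r<\mu_m(i,j)\}$, with diagonal entries $\gamma_m(r)$. For a cyclic module, the characteristic and minimal polynomials agree.
\end{proof}

\begin{Theorem}\label{TDim}
Let $p>k$. Write $\mu_{ij}:=\mu_k(i,j)$ and $\nu_{ij}:=\mu_b(i,j)$. If $p\nmid n-2k$, then $T=Z$ and $\dim T=\sum_{i,j=0}^k\mu_{ij}\nu_{ij}$. If $p\mid n-2k$, then
$$\dim T=\sum_{i,j=0}^k\left(\mu_{ij}\nu_{ij}-\binom{\mu_{ij}}2\right).$$
\end{Theorem}
\begin{proof}
Let $c_1:=(c\otimes1)f$, $c_2:=(1\otimes c)f$ and $R:=(U\otimes U)f$. These lie in $Z$, and $c_1,c_2$ are central. By Lemma~\ref{LCyc}, for $i\le j$ we have
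\begin{equation}\label{EZ}
E_j^*ZE_i^*=\F[c_1,c_2]R^{j-i}E_i^*\cong\F[c_1,c_2]/(P(c_1),Q(c_2)),
\end{equation}
where $P$ and $Q$ are the polynomials of that lemma for $m=k$ and $m=b$.

For $h<k$, the product $A_1A_h$ is $(h+1)^2A_{h+1}$ plus a combination of $A_h$ and $A_{h-1}$. So $T$ is generated by $A_1$ and the $E_i^*$. By (\ref{EJ}) and the equality $\Om^2_{i,i}=(UD-i)1_i$, the matrix $A_1$ is $R+R^\tr+c_1+c_2$ plus a combination of the $E_i^*$. Hence $T$ is generated by $R$, $R^\tr$, $c_1+c_2$ and the $E_i^*$. By (\ref{ECas}),
\begin{equation}\label{ERR}
\begin{aligned}
RR^\tr E_i^*&=(c_1-\gamma_k(i))(c_2-\gamma_b(i))E_i^*,\\
R^\tr RE_i^*&=(c_1-\gamma_k(i+1))(c_2-\gamma_b(i+1))E_i^*.
\end{aligned}
\end{equation}
Subtracting, we get $((2i-b)c_1+(2i-k)c_2)E_i^*\in T$. Therefore $(b-k)c_1\in T$. If $p\nmid b-k$, then $c_1,c_2\in T$, and $T=Z$ by (\ref{EZ}) and transposition.

Now let $p\mid b-k$, so that $\gamma_k=\gamma_b$ in $\F$. By (\ref{ERR}), $T$ contains $c_1c_2$. So it contains the algebra $\Sigma$ of symmetric polynomials in $c_1,c_2$. Both right hand sides of (\ref{ERR}) lie in $\Sigma E_i^*$. It follows that $E_j^*TE_i^*=\Sigma R^{j-i}E_i^*$ for $i\le j$.

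We compute the image of $\Sigma$ in (\ref{EZ}). Write $\mu:=\mu_{ij}$ and $\nu:=\nu_{ij}$. Then $\mu\le\nu$, and $P$ divides $Q$. For any polynomial $g$, the symmetric polynomial
$$P(c_2)g(c_1,c_2)+P(c_1)g(c_2,c_1)$$
has the same image as $P(c_2)g(c_1,c_2)$. So the image of $\Sigma$ contains the ideal generated by $P(c_2)$, which has dimension $\mu(\nu-\mu)$. Modulo this ideal, the image is the space of symmetric tensors in $(\F[c]/(P))^{\otimes2}$, which has dimension $\binom{\mu+1}2$. The sum of the two dimensions is $\mu\nu-\binom\mu2$. Transposition deals with $i>j$.
\end{proof}

\begin{Remark}
In characteristic zero, Theorem~\ref{TDim} is known, see \cite{TFIL}. For $k=2$, $n\ge6$ and odd $p$, it gives the dimensions $16$ and $15$ found in \cite{H}.
\end{Remark}

\section{Local algebras of a strongly regular graph}\label{SEx}

\subsection{Set-up}
Let $X:=\F_{121}=\F_{11}(\ii)$ with $\ii^2=-1$, viewed as an affine plane over $\F_{11}$. Put $g:=1+\ii$. Then $g^2=2\ii$, and $g^4=-4$ generates $\F_{11}^\times$. So $G:=\langle g\rangle$ has order $40$. It consists of the non-zero points on the four lines through $0$ spanned by $1$, $1+\ii$, $\ii$ and $1-\ii$. Call a line of the plane \emph{special} if it is parallel to one of these four.

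Join $x$ and $y$ if $x-y\in G$, that is, if they are distinct points of a special line. Four parallel classes in an affine plane of order $11$ give a strongly regular graph with parameters $(121,40,15,12)$. We consider the corresponding symmetric scheme with two classes, and take $x_0=0$. Thus $X_0=\{0\}$, $X_1=G$ and $|X_2|=80$.

Let $\F$ be algebraically closed of characteristic $31$. Write $T=T_\F$, and let $V$ be the space of functions $X\to\F$. Denote by $\mathbf 1_Y$ the characteristic function of $Y\subseteq X$. The algebra $T$ is generated by the $E_i^*$, the all-ones matrix $J$, and $M:=A_1+4$. We have
\begin{equation}\label{EM}
M\phi=\sum_{\kappa\text{ special}}\Big(\sum_{x\in\kappa}\phi(x)\Big)\mathbf 1_\kappa\qquad(\phi\in V).
\end{equation}

The group $G$ acts on $X$ by multiplication, and this action commutes with $T$. For a character $\psi:G\to\F^\times$, let $V_\psi$ consist of the $\phi$ with $\phi(hx)=\psi(h)\phi(x)$ for all $h\in G$ and $x\in X$. Call $\psi$ \emph{regular} if it is non-trivial on $\F_{11}^\times$. As $40\ne0$ in $\F$, we have a decomposition of $T$-modules
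\begin{equation}\label{EV}
V=W\oplus\bigoplus_{\psi\text{ regular}}V_\psi,
\end{equation}
where $W$ is the space of $\F_{11}^\times$-invariant functions.

\subsection{The summands}

\begin{Lemma}\label{LW}
For each $i$, the $E_i^*TE_i^*$-module $E_i^*W$ is semisimple.
\end{Lemma}
\begin{proof}The $\mathbf 1_{X_i}$ span a submodule $W_0$ of $W$, and each $E_i^*W_0$ is one-dimensional. Let $W'$ consist of the $\phi\in W$ whose sum over each $X_i$ is zero. Since $1$, $40$ and $80$ are non-zero in $\F$, we have $W=W_0\oplus W'$.

Let $\phi\in W'$, so that $\phi(0)=0$ and $J\phi=0$. For a line $\kappa$ through $0$, let $\phi_\kappa$ be the value of $\phi$ on $\kappa\setminus\{0\}$. The $\phi_\kappa$ sum to zero over all twelve such lines, and also over the four special ones. So $\phi$ has sum $10\phi_\kappa$ on $\kappa$, and sum $-\phi_\kappa$ on every other line parallel to $\kappa$. By (\ref{EM}),
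$$M\phi=\sum_{\kappa\text{ special},\ 0\in\kappa}\phi_\kappa(11\cdot\mathbf 1_\kappa-\mathbf 1_X)=11E_1^*\phi.$$
Thus $W'$ is a submodule, and $T$ acts by scalars on each $E_i^*W'$.
\end{proof}

Let $\psi$ be regular. Then $J$ and $E_0^*$ vanish on $V_\psi$. The space $E_1^*V_\psi$ is spanned by the function $\phi_\psi$ obtained by extending $\psi$ by zero. Consider the special line $\ell:=1+\ii\F_{11}$, and put
$$\sigma(\phi):=\sum_{x\in\ell}\phi(x),\qquad\zeta_\psi:=\sum_{h\in G}\psi(h)\mathbf 1_{h\ell}\in V_\psi,\qquad\theta(z):=1+z+z^{11}.$$

\begin{Lemma}\label{LPsi}
Let $\psi$ be regular, and let $z:=\psi(g)$. Then:
\begin{enumerate}
\item[(i)] $M\phi=\sigma(\phi)\zeta_\psi$ for all $\phi\in V_\psi$;
\item[(ii)] $\sigma(\zeta_\psi)=11$;
\item[(iii)] $\sigma(\phi_\psi)=\theta(z)$ and $E_1^*\zeta_\psi=\theta(z^{-1})\phi_\psi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By regularity, $\phi$ has sum zero on each line through $0$. The other special lines are the forty distinct lines $h\ell$ with $h\in G$. The sum of $\phi$ on $h\ell$ is $\psi(h)\sigma(\phi)$. Now apply (\ref{EM}).

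(ii) We have $\sigma(\zeta_\psi)=\sum_h\psi(h)|\ell\cap h\ell|$. The intersection has $11$ points if $h=1$, none for the other $h\in\F_{11}^\times$, and one for $h\notin\F_{11}^\times$. The sum of $\psi$ over each coset of $\F_{11}^\times$ is zero.

(iii) We have $\ell\cap G=\{1,1+\ii,1-\ii\}=\{1,g,g^{11}\}$. This gives the first formula. It also gives $\zeta_\psi(1)=\sum_{h^{-1}\in\ell}\psi(h)=\theta(z^{-1})$.
\end{proof}

\begin{Lemma}\label{LNum}
If $z\in\F$ and $z^{40}=1$, then $\theta(z)\theta(z^{-1})\ne11$.
\end{Lemma}
\begin{proof}
Put $\epsilon:=z^{10}$, so that $\epsilon^4=1$ and $\theta(z)=1+(1+\epsilon)z$. If $\epsilon=-1$, the product is $1$.

If $\epsilon=1$, the product is $5+2(z+z^{-1})$. If it were $11$, we would have $z+z^{-1}=3$, and hence $z^5+z^{-5}=123$. But $z^5=\pm1$, and $123\not\equiv\pm2\pmod{31}$.

Finally, let $\epsilon^2=-1$. Put $y:=(1+\epsilon)z$ and $y':=(1+\epsilon^{-1})z^{-1}$. Then $yy'=2$, and the product is $3+y+y'$. Moreover $y^{10}=(2\epsilon)^5\epsilon=-32$, so
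$$y^5+y'^5=y^{-5}(y^{10}+32)=0.$$
If $y+y'=8$, then $y^5+y'^5=8^5-10\cdot8^3+20\cdot8=27808$. This is $1$ modulo $31$, a contradiction.
\end{proof}

\subsection{The counterexample}

\begin{Theorem}\label{TEx}
Over every field of characteristic $31$, the three local algebras of the above graph are semisimple, and its Terwilliger algebra is neither semisimple nor cellular.
\end{Theorem}
\begin{proof}
These algebras are defined over the perfect field $\F_{31}$. So their semisimplicity can be tested over our algebraically closed field $\F$.

The algebra $E_i^*TE_i^*$ acts faithfully on $E_i^*V$. By (\ref{EV}) and Lemma~\ref{LW}, it is semisimple provided that $E_i^*V_\psi$ is a semisimple module for every regular $\psi$. For $i=0,1$, this space has dimension at most one.

Let $i=2$. By Lemma~\ref{LPsi}(i), each $ME_j^*M$ acts on $V_\psi$ as a scalar multiple of $M$. So the image of $E_2^*TE_2^*$ in $\operatorname{End}(E_2^*V_\psi)$ is spanned by the identity and $N:=E_2^*ME_2^*$. With $z=\psi(g)$, Lemma~\ref{LPsi} gives
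$$N^2=\sigma(E_2^*\zeta_\psi)N=\big(11-\theta(z)\theta(z^{-1})\big)N.$$
The scalar is non-zero by Lemma~\ref{LNum}, so $N$ is diagonalizable. Thus all three local algebras are semisimple.

As $2^5=1$ in $\F$, the element $z:=-1/2$ has order $10$. So there is a regular $\psi$ with $\psi(g)=z$. For this $z$ we have
$$\theta(z)=1+2z=0,\qquad\theta(z^{-1})=1+2z^{-1}=-3.$$
By Lemma~\ref{LPsi}, $M\phi_\psi=0$. Hence $E_1^*V_\psi=\F\phi_\psi$ is a $T$-submodule of $V_\psi$. A complementary submodule would be killed by $E_1^*$, and so would have to equal $E_2^*V_\psi$. However, $\phi:=E_2^*\zeta_\psi$ satisfies $\sigma(\phi)=11$, and therefore
$$E_1^*M\phi=11E_1^*\zeta_\psi=-33\phi_\psi\ne0.$$
So $E_2^*V_\psi$ is not a submodule, and $T$ is not semisimple.

Finally, Lemma~\ref{LLocal} shows that over any field of characteristic $31$, the Terwilliger algebra is not cellular with respect to any anti-involution.
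\end{proof}

\end{document}
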